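\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\res}[2]{\langle #1\rangle_{#2}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\title[Free curves of least degree on hypersurfaces]{Free curves of least degree and $k$-plane sections of hypersurfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every degree $d$ and prime $p$, we determine the least $e$ such that all smooth hypersurfaces of degree $d$ and large dimension in characteristic $p$ contain a free rational curve of degree $e$. It is the maximum of $\lceil q/\res{d}{q}\rceil$ over the powers $q<d$ of $p$, where $\res{d}{q}$ is the least positive residue of $d$ modulo $q$. The curves exist on every smooth hypersurface in $\PP^n$ once $n\geq 2de$. We give the corresponding exact answers for very free curves and for complete intersections. We also determine which forms occur as $k$-plane sections of all smooth hypersurfaces of large dimension. This answers a question of Beheshti, Mukhopadhyay and Riedl on Fermat sections. We answer their question on dominating families of rational curves in the negative.
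\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $K$ of characteristic $p>0$. A nonconstant map $x:\PP^1\to X$ to a smooth projective variety is \emph{free} if $x^*T_X$ is globally generated, and \emph{very free} if $x^*T_X$ is ample. Varieties with a very free curve are called \emph{separably rationally connected}. Smooth Fano varieties in characteristic $p$ can fail to have any free curve \cite{WW}, but smooth Fano hypersurfaces are expected to have them. In characteristic $0$, a line or a conic always suffices. In characteristic $p$ this is false, so one would like to know both that free curves exist and in which degree they first appear.

\begin{question}\label{ques:main}
For which $e$ does every smooth hypersurface of degree $d$ in $\PP^n$ contain a free curve of degree $e$?
\end{question}

General Fano hypersurfaces are separably rationally connected \cite{CZ, zhu}, and on any smooth Fano hypersurface a free curve leads to a very free one \cite{Tian}. For arbitrary smooth hypersurfaces, most earlier results need $p$ to be large. Free lines exist if $d<p$ and $d<n$ \cite{STZ}. Browning and Sawin \cite{BS} study free curves of all degrees when $d<p$ and $n$ is exponentially large in $d$. Beheshti, Mukhopadhyay and Riedl \cite{BMR} find free lines when $d\leq p$ and $n\geq 2d-1$, and when $d=p+1$ under a hypothesis on the partial derivatives. They also find free curves of degree at most $3$ on quartics with $n\geq 12$, and reduce the existence of free curves for other $d$ and large $n$ to a question about kernel bundles. In the other direction, Fermat hypersurfaces of degree $p^j+1$ have no free curves of small degree \cite{Shen, Cheng}.

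In this paper we answer Question \ref{ques:main} for all $d$ and $p$ when $n$ is large. For positive integers $a$ and $q$, let $\res{a}{q}$ be the integer with $1\leq \res{a}{q}\leq q$ and $\res{a}{q}\equiv a \pmod q$. For $d\geq 2$, set
\[ e(d,p)=\max_q \left\lceil \frac{q}{\res{d}{q}}\right\rceil, \qquad e'(d,p)=\max_q \left\lceil \frac{q+1}{\res{d}{q}}\right\rceil, \]
where $q$ runs over the powers $1,p,p^2,\dots$ that are less than $d$. We write $\Mor_e(\PP^1,X)$ for the scheme of maps of degree $e$.

\begin{theorem}\label{thm:main}
Let $d\geq 2$ and $e\geq 1$.
\begin{enumerate}
\item Suppose $e\geq e(d,p)$ and $n\geq 2de$, and let $X$ be any smooth hypersurface of degree $d$ in $\PP^n$. Then $\Mor_e(\PP^1,X)$ is nonempty of the expected dimension, and a general member of each component is free. It is very free if $e\geq e'(d,p)$. If $n>2de$, then $\Mor_e(\PP^1,X)$ is normal and irreducible.
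\item For every $n\geq 2$, there is a smooth hypersurface of degree $d$ in $\PP^n$ with no free curve of degree less than $e(d,p)$ and no very free curve of degree less than $e'(d,p)$.
\end{enumerate}
\end{theorem}

Here are the first values of $e(d,p)$.
\[
\begin{array}{c|ccccccc}
d & 3&4&5&6&7&8&9\\ \hline
p=2 & 2&1&4&2&2&1&8\\
p=3 & 1&3&2&1&3&2&1\\
p=5 & 1&1&1&5&3&2&2\\
p=7 & 1&1&1&1&1&7&4
\end{array}
\]
We always have $e(d,p)\leq d-1$ and $e'(d,p)\leq d$. Thus, whatever the characteristic, every smooth hypersurface of degree $d$ with $n\geq 2d^2$ contains a very free curve of degree $d$. Theorem \ref{thm:ci} and Proposition \ref{prop:sharp} extend Theorem \ref{thm:main} to complete intersections. They also give the exact threshold on $e$ for $\Mor_e(\PP^1,X)$ to have the expected dimension on all such $X$ of large dimension.

The authors of \cite[Section 2]{BMR} ask when a Fano hypersurface can fail to have free lines. The case $e=1$ of Theorem \ref{thm:main} identifies the degrees in which this happens for $n\geq 2d$.

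\begin{corollary}\label{cor:lines}
Let $d\geq 2$ and $n\geq 2d$. Every smooth hypersurface of degree $d$ in $\PP^n$ contains a free line if and only if $d$ has exactly one nonzero digit in base $p$.
\end{corollary}

Our method does not reach the whole Fano range, and we do not claim that the bound $n\geq 2de$ is optimal. For $d\leq p$, and for quartics in characteristic $3$, the existence results of \cite{BMR} allow smaller $n$. Some condition stronger than $n\geq d$ is needed: Cheng \cite{Cheng} shows that no linear function of $n$ bounds the least degree of a free curve on all smooth Fano hypersurfaces.

The same idea applies to linear sections. Let $U_{d,k}$ be the span of the forms $u^{d-1}y$, where $u$ and $y$ are linear forms in $k+1$ variables.

\begin{theorem}\label{thm:sections}
Let $d\geq 3$, $k\geq 1$ and $n>2\binom{d+k}{k}$. For a form $g$ of degree $d$ in $k+1$ variables, the following are equivalent:
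\begin{enumerate}
\item $g\in U_{d,k}$;
\item for every smooth hypersurface $V(f)$ of degree $d$ in $\PP^n$, there is an injective linear map $A:K^{k+1}\to K^{n+1}$ with $f\circ A=g$.
\end{enumerate}
In particular, the Fermat hypersurface of degree $d$ in $\PP^k$ is a $k$-plane section of every smooth hypersurface of degree $d$ in $\PP^n$.
\end{theorem}

The last statement answers \cite[Question 3.5]{BMR}. When $d\leq p$, the space $U_{d,k}$ contains all forms of degree $d$. Results of this type were already known in that case, by an argument of Starr (see \cite[Section 3]{BMR}) and, for forms of high rank in large characteristic, by Kazhdan and Ziegler \cite{KZ}.

Finally, \cite[Question 5.4]{BMR} asks whether dominating families of rational curves have the expected dimension when $d\leq p$. We show in Proposition \ref{prop:dominating} that this fails for conics on Fano hypersurfaces.

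Both theorems rest on one observation. Think of a map to $\PP^n$ as a vector $x$ of polynomials. If $x=uv$, where $u$ is a single polynomial and $v$ is a constant vector, then $\nabla f(x)=u^{d-1}\nabla f(v)$. Intersecting with such linear spaces of vectors bounds the dimension of the locus where the equations $f(x)=0$ degenerate. The only properties that enter are the smoothness of $V(f)$ and the span of the powers $u^{d-1}$. Estimating a degeneracy locus by intersecting it with a diagonal goes back to Birch \cite{Birch}, and for lines our estimate is close to \cite[Lemma 2.1]{BR21}. What is needed in small characteristic is to let $u$ depend on the obstruction class.

\textbf{Structure of paper:} Section \ref{sec-curves} contains the existence theorem for complete intersections. Section \ref{sec-sharp} gives the matching examples and completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:sections} is proved in Section \ref{sec-kplanes}. Section \ref{sec-dominating} treats dominating families.

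\section{Rational curves on complete intersections}\label{sec-curves}

Throughout this section, $X=V(f_1,\dots,f_c)\subset\PP^n$ is a smooth complete intersection with $\deg f_i=d_i\geq 2$ and $1\leq c<n$. We put $d=d_1+\dots+d_c$ and fix integers $e\geq 1$ and $0\leq s\leq e$. We look for maps $x$ of degree $e$ with
\[ H^1(\PP^1,x^*T_X(-s))=0. \]
For $s=0,1,2$, this says that $x$ is unobstructed, free and very free, respectively. The relevant condition on an integer $a\geq 2$ is
\begin{equation}\label{eq:cond}
e\res{a}{q}\geq q+s-1 \quad \text{for every power $q$ of $p$ with } 1\leq q<a.
\end{equation}
For $q=1$, this is our assumption $e\geq s$.

\subsection{Background}
Let $P_m=H^0(\PP^1,\cO(m))$, which we identify with the polynomials in $t$ of degree at most $m$. Let $E=P_e^{\oplus n+1}$, and consider the affine cone
\[ Q=\{x\in E \mid f_1(x)=\dots=f_c(x)=0\}. \]
It is cut out as a scheme by the $de+c$ coefficients of the polynomials $f_i(x)$. The scheme $\Mor_e(\PP^1,X)$ is the open subscheme of $\PP(Q)$ where the entries of $x$ have no common zero on $\PP^1$. Its expected dimension is
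\[ \dim E-1-(de+c)=e(n+1-d)+n-c. \]
For $x\in Q$, define
\[ J_s(x):P_{e-s}^{\oplus n+1}\to \bigoplus_{i=1}^c P_{d_ie-s},\qquad (y_0,\dots,y_n)\mapsto \Big(\sum_{j=0}^n y_j\,\partial_jf_i(x)\Big)_i. \]
The map $J_0(x)$ is the Jacobian matrix of the equations of $Q$ at $x$.

\begin{lemma}\label{lem:jacobian}
Let $x\in Q$.
\begin{enumerate}
\item If $J_s(x)$ is surjective, then $x$ defines a map of degree $e$ with $H^1(x^*T_X(-s))=0$, and $Q$ is smooth of codimension $de+c$ in $E$ at $x$.
\item If $x$ defines a map of degree $e$ and $\dim\coker J_s(x)\geq e$, then $H^1(x^*T_X(-s))\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the entries of $x$ vanish at a common point of $\PP^1$, then so do all the $\partial_jf_i(x)$, since $d_i\geq 2$. In that case $J_s(x)$ is not surjective. So in both parts $x$ defines a map of degree $e$. Since $X$ is smooth, there are exact sequences of vector bundles on $\PP^1$
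\[ 0\to M\to \cO(e)^{\oplus n+1}\to\bigoplus_i\cO(d_ie)\to 0,\qquad 0\to\cO\to M\to x^*T_X\to 0. \]
As $e\geq s$, the first identifies $\coker J_s(x)$ with $H^1(M(-s))$. The second gives an exact sequence
\[ H^1(\cO(-s))\to H^1(M(-s))\to H^1(x^*T_X(-s))\to 0. \]
Its first term has dimension $\max\{s-1,0\}<e$. This proves (2) and the vanishing in (1). Finally, $H^1(M(-s))=0$ implies $H^1(M)=0$, so in (1) the Jacobian $J_0(x)$ is surjective.
\end{proof}

\subsection{Results}
Condition \eqref{eq:cond} is used only through the following lemma.

\begin{lemma}\label{lem:span}
If $a\geq 2$ satisfies \eqref{eq:cond}, then the products $u^{a-1}y$ with $u\in P_e$ and $y\in P_{e-s}$ span $P_{ae-s}$.
\end{lemma}

\begin{proof}
Write $a-1=\sum_i m_ip^i$ with $0\leq m_i<p$, and let $u=\sum_{b=0}^e u_bt^b$. Then
\[ u^{a-1}=\prod_i\Big(\sum_{b=0}^e u_b^{p^i}t^{bp^i}\Big)^{m_i}. \]
The terms in the expansion of this product are indexed by arrays $(\alpha_{ib})$ of nonnegative integers with $\sum_b\alpha_{ib}=m_i$ for each $i$. The term indexed by $(\alpha_{ib})$ is
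\[ \prod_i\binom{m_i}{\alpha_{i0},\dots,\alpha_{ie}}\cdot \prod_b u_b^{\sum_i\alpha_{ib}p^i}\cdot t^{\sum_i p^i\sum_b b\alpha_{ib}}. \]
The multinomial coefficients are nonzero in $K$ because $m_i<p$. Distinct arrays give distinct monomials in the $u_b$, by uniqueness of base $p$ expansions. Since $K$ is infinite, a linear functional that kills every $u^{a-1}$ therefore kills every power of $t$ that occurs above.

We write $[0,m]$ for the set of integers from $0$ to $m$. For each $i$, the sum $\sum_b b\alpha_{ib}$ takes every value in $[0,m_ie]$. Hence the span of the products $u^{a-1}y$ contains $t^\nu$ whenever $\nu$ belongs to one of the sets
\[ I_j=[0,e-s]+\sum_{i<j}p^i\cdot[0,m_ie], \qquad j\geq 0. \]
Note that $\res{a}{p^j}=1+\sum_{i<j}m_ip^i$. We claim that
\[ I_j=[0,\,e\res{a}{p^j}-s]. \]
This is clear for $j=0$. Suppose it holds for $j$. If $m_j=0$, neither side changes when $j$ is replaced by $j+1$. If $m_j>0$, then $p^j<a$, so by \eqref{eq:cond} the interval $I_j$ has at least $p^j$ elements. Its translates by $0,p^j,\dots,m_jep^j$ then leave no gaps, and the claim follows for $j+1$. For large $j$ we have $\res{a}{p^j}=a$, which proves the lemma.
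\end{proof}

We now bound the locus on which a fixed functional kills the image of $J_s(x)$.

\begin{lemma}\label{lem:key}
Suppose that $d_1,\dots,d_c$ satisfy \eqref{eq:cond}. Let $\lambda=(\lambda_1,\dots,\lambda_c)$ be a nonzero linear functional on $\bigoplus_iP_{d_ie-s}$. Then
\[ Z_\lambda=\{x\in Q\mid \lambda\circ J_s(x)=0\} \]
has dimension at most $\dim E-(n+1)$.
\end{lemma}

\begin{proof}
Choose $i_0$ with $\lambda_{i_0}\neq 0$ and with $a=d_{i_0}$ as large as possible. By Lemma \ref{lem:span}, there are $u\in P_e$ and $y\in P_{e-s}$ with $\lambda_{i_0}(u^{a-1}y)\neq 0$. For $0\leq j\leq n$, the polynomial function
\[ x\mapsto \sum_i\lambda_i\big(y\,\partial_jf_i(x)\big) \]
on $E$ vanishes on $Z_\lambda$. It has degree at most $a-1$, and its homogeneous part of degree $a-1$ is
\[ G_j(x)=\sum_{i:\,d_i=a}\lambda_i\big(y\,\partial_jf_i(x)\big). \]
Let $Z'=Q\cap V(G_0,\dots,G_n)$. This is a cone, and the points at infinity of the projective closure of $Z_\lambda$ lie in $\PP(Z')$. Hence $\dim Z_\lambda\leq\dim Z'$.

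Consider the linear subspace $L=\{uv\mid v\in K^{n+1}\}$ of $E$, which has dimension $n+1$. Suppose $uv\in Z'$. Since $f_i(uv)=u^{d_i}f_i(v)$, all the $f_i$ vanish at $v$. The equations $G_j(uv)=0$ say that
\[ \sum_{i:\,d_i=a}\lambda_i(u^{a-1}y)\,\nabla f_i(v)=0. \]
The coefficient of $\nabla f_{i_0}(v)$ is nonzero. As $X$ is smooth, this forces $v=0$. Thus $Z'\cap L=\{0\}$. Every component of the cone $Z'$ passes through the origin, so $\dim Z'\leq\dim E-\dim L$.
\end{proof}

\begin{theorem}\label{thm:ci}
Suppose that $d_1,\dots,d_c$ satisfy \eqref{eq:cond} and that
\[ n\geq 2de+c(2-s)-1. \]
Then $\Mor_e(\PP^1,X)$ is a nonempty reduced local complete intersection of the expected dimension, and a general member $x$ of each component satisfies $H^1(x^*T_X(-s))=0$. If the inequality on $n$ is strict, then $\Mor_e(\PP^1,X)$ is normal and irreducible.
\end{theorem}

\begin{proof}
Let $B\subset Q$ be the closed set where $J_s(x)$ is not surjective. It is the image of the incidence correspondence $\{(x,[\lambda])\mid x\in Z_\lambda\}$. The target of $J_s(x)$ has dimension $de+c(1-s)$, so Lemma \ref{lem:key} gives
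\[ \dim B\leq \dim E-(n+1)+de+c(1-s)-1. \]
The cone $Q$ is nonempty, and each component $Q'$ has dimension at least $\dim E-de-c$. Therefore
\begin{equation}\label{eq:codim}
\dim Q'-\dim B\geq n+2-2de-c(2-s)\geq 1.
\end{equation}
So $Q\setminus B$ is dense in $Q$. By Lemma \ref{lem:jacobian}, its points define maps of degree $e$ with the required vanishing, and $Q$ is smooth of codimension $de+c$ at these points. Hence $Q$ is a generically smooth complete intersection in $E$. In particular, it is Cohen--Macaulay and reduced.

If the inequality on $n$ is strict, then \eqref{eq:codim} shows that $Q$ is regular in codimension one. By Serre's criterion it is normal. A cone is connected, so $Q$ is irreducible. These properties pass to the dense open subscheme $\Mor_e(\PP^1,X)$ of $\PP(Q)$.
\end{proof}

\section{Hypersurfaces without free curves of low degree}\label{sec-sharp}

In this section we show that condition \eqref{eq:cond} is necessary, however large $n$ is. For $a\geq 3$, set
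\[ F_a=\begin{cases} x_0^a+\dots+x_n^a & \text{if } p\nmid a,\\[2pt] x_0^a+\sum_{i=0}^{n-1}x_ix_{i+1}^{a-1} & \text{if } p\mid a.\end{cases} \]
The second form is an example of Gabber \cite[11.4.6]{KS}. Both define smooth hypersurfaces. Indeed, in the second case
\[ \partial_0F_a=x_1^{a-1},\qquad \partial_iF_a=x_{i+1}^{a-1}-x_{i-1}x_i^{a-2}\quad (1\leq i<n). \]
At a singular point we would get successively $x_1=\dots=x_n=0$, and then $x_0=0$ from $F_a=0$.

Let $q$ be a power of $p$ with $1<q<a$, and write $a=qb+r$ with $r=\res{a}{q}$. Then $b\geq 1$ and $r\geq 1$, and each monomial of $F_a$ is divisible by the $qb$-th power of a variable. So $F_a$ has the shape
\begin{equation}\label{eq:shape}
\sum_l g_l^{\,q}h_l,\qquad \deg g_l=b,\quad \deg h_l=r.
\end{equation}
The next argument extends the one used for Fermat hypersurfaces of degree $q+1$ in \cite{Shen}. A related example for lines on other Fermat hypersurfaces appears in \cite{BS}.

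\begin{proposition}\label{prop:sharp}
Let $e\geq 1$ and $0\leq s\leq e$, and suppose that $a=d_1$ violates \eqref{eq:cond}. Then $a\geq 3$. If $X=V(f_1,\dots,f_c)$ is a smooth complete intersection with $f_1=F_a$, then
\[ H^1(x^*T_X(-s))\neq 0 \]
for every map $x:\PP^1\to X$ of degree $e$. If $s=0$, then the dimension of every component of $\Mor_e(\PP^1,X)$ exceeds the expected dimension by at least $e$.
\end{proposition}

Such an $X$ exists for all $n>c$ and all $d_2,\dots,d_c$, by Bertini's theorem for very ample linear systems.

\begin{proof}
Let $q$ be a power of $p$ for which \eqref{eq:cond} fails. Since $e\geq s$, we have $1<q<a$, and so $a\geq 3$. With $b$ and $r$ as above,
\[ 0\leq re-s\leq q-2. \]
By \eqref{eq:shape}, $\partial_jF_a=\sum_lg_l^{\,q}\,\partial_jh_l$. The first entry of any element in the image of $J_s(x)$ is therefore a sum of polynomials in $t^q$ multiplied by polynomials of degree at most
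\[ (r-1)e+(e-s)=re-s. \]
Such a sum involves no exponent congruent to $-1$ modulo $q$. Since $ae-s\geq qbe$, the space $P_{ae-s}$ contains the $be$ monomials $t^{q-1},t^{2q-1},\dots,t^{beq-1}$. Hence $\dim\coker J_s(x)\geq be\geq e$, and Lemma \ref{lem:jacobian}(2) applies.

If $s=0$, the same reasoning shows that these $be$ monomials never occur in $F_a(x)$. So at least $e$ of the equations of $Q$ are identically zero, which gives the last statement.
\end{proof}

The proof works for any smooth hypersurface of the shape \eqref{eq:shape} in place of $V(F_a)$. In particular, the absence of free lines is not special to Fermat hypersurfaces. For instance, the smooth sextic $V(F_6)$ in characteristic $2$ has none.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $a=d$, condition \eqref{eq:cond} with $s=1$ says that $e\geq e(d,p)$. With $s=2$ it says that $e\geq e'(d,p)$, and this includes $e\geq 2$. So (1) is Theorem \ref{thm:ci} with $c=1$ and $s=1,2$.

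For (2), first note that a line on a smooth hypersurface $X$ of degree $d\geq 2$ is never very free. Indeed, the restriction of $T_X$ to the line has rank $n-1$ and contains $\cO(2)$. If it were ample, it would have degree at least $n$, whereas its degree is $n+1-d$. This settles $d=2$, where $e(d,p)=1$ and $e'(d,p)=2$. For $d\geq 3$, take $X=V(F_d)$. Apply Proposition \ref{prop:sharp} with $s=1$ for $1\leq e<e(d,p)$, and with $s=2$ for $2\leq e<e'(d,p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lines}]
By Theorem \ref{thm:main}, free lines always exist if and only if $e(d,p)=1$. This means that every power of $p$ less than $d$ divides $d$, which is equivalent to $d=mp^j$ with $1\leq m<p$.
\end{proof}

\begin{corollary}
Let $d\geq 2$ and $n\geq 4d\cdot e(d,p)$. The positive integers $e$ for which every smooth hypersurface of degree $d$ in $\PP^n$ contains a free curve of degree $e$ are exactly those with $e\geq e(d,p)$.
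\end{corollary}

\begin{proof}
Theorem \ref{thm:main} rules out smaller degrees, and provides free curves in all degrees from $e(d,p)$ to $2e(d,p)$. Two free curves can be deformed to pass through a common general point, and their union then smooths to a free curve \cite[II.7]{kollar}. So the set of degrees of free curves on $X$ is closed under addition.
\end{proof}

\section{$k$-plane sections}\label{sec-kplanes}

We now prove Theorem \ref{thm:sections}. Starr's argument in \cite[Proposition 3.4]{BMR} needs the space of $k$-planes in $X$ to have the expected dimension, and this can fail when $d>p$. We instead show that over a large finite field, the equations $f\circ A=g$ and $f\circ A=0$ have nearly the same number of solutions, without computing either number. The use of character sums to solve $f\circ A=g$ is due to Kazhdan and Ziegler \cite{KZ}.

We need the following estimate of Hooley and Katz \cite{Hooley}; see \cite[Theorem 6.1]{GL} for explicit constants.

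\begin{theorem}[Hooley, Katz]\label{thm:hooley}
Let $H\subset\PP^{m+1}$ be a hypersurface of degree $d$ over the field $\FF_\kappa$ with $\kappa$ elements. Suppose that the singular locus of $H$ has dimension at most $\sigma$, where $-1\leq \sigma\leq m-2$. Then
\[ \big|\#H(\FF_\kappa)-\#\PP^m(\FF_\kappa)\big|\leq C\kappa^{(m+\sigma+1)/2}, \]
where $C$ depends only on $m$ and $d$.
\end{theorem}

Let $W_j$ be the space of forms of degree $j$ in $k+1$ variables, and set
\[ N=\dim W_d=\binom{d+k}{k},\qquad D=(n+1)(k+1). \]
We identify linear maps $A:K^{k+1}\to K^{n+1}$ with the points of $W_1^{\oplus n+1}=\mathbb A^D$. Fix a form $f$ of degree $d$ with $V(f)\subset\PP^n$ smooth. A linear functional $\lambda$ on $W_d$ defines a form $\Phi_\lambda(A)=\lambda(f\circ A)$ of degree $d$ on $\mathbb A^D$.

\begin{lemma}\label{lem:count}
Suppose $n\geq 3$, that $f$ and $\lambda$ are defined over $\FF_\kappa$, and that $\lambda$ does not vanish on $U_{d,k}$. Then for every $\alpha\in\FF_\kappa$,
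\[ \#\{A\in\FF_\kappa^D\mid \Phi_\lambda(A)=\alpha\}=\kappa^{D-1}+O(\kappa^{D-n/2}), \]
with a constant depending only on $D$ and $d$.
\end{lemma}

\begin{proof}
Over the algebraic closure, choose $u,y\in W_1$ with $\lambda(u^{d-1}y)\neq 0$. Let $\Gamma\subset\mathbb A^D$ be the cone where all partial derivatives of $\Phi_\lambda$ vanish. At a point $A=uv$ with $v\in K^{n+1}$, the derivative of $\Phi_\lambda$ in the direction that adds $y$ to the $j$-th entry is
\[ \lambda(u^{d-1}y)\,\partial_jf(v). \]
So $uv\in\Gamma$ implies $\nabla f(v)=0$. The cone $\{\nabla f=0\}$ meets $\{f=0\}$ only at the origin, so it has dimension at most $1$. Thus $\Gamma$ meets a linear space of dimension $n+1$ in dimension at most $1$, and $\dim\Gamma\leq D-n$.

It follows that the hypersurfaces $V(\Phi_\lambda-\alpha z^d)\subset\PP^D$ and $V(\Phi_\lambda)\subset\PP^{D-1}$ have singular loci of dimension at most $D-n$ and $D-n-1$, respectively. Apply Theorem \ref{thm:hooley} to both and subtract.
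\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sections}]
Every monomial of $F_d$ has the form $x_i^{d-1}x_j$, so $F_d\circ A\in U_{d,k}$ for every linear map $A$. Since $V(F_d)$ is smooth, (2) implies (1).

For the converse, we first reduce to finite fields. The space $U_{d,k}$ is defined over $\FF_p$, because it is spanned by the coefficients of $u^{d-1}y$ viewed as a polynomial in the coordinates of $u$ and $y$. So the pairs $(f,g)$ with $V(f)$ smooth and $g\in U_{d,k}$ form a variety over $\FF_p$. By Chevalley's theorem, the pairs for which $f\circ A=g$ has an injective solution form a constructible subset. It suffices to show that this subset contains every closed point. We may therefore assume that $f$ and $g$ are defined over a finite field.

Let $\FF_\kappa$ be a finite extension of this field, and let $\psi$ be a nontrivial additive character of $\FF_\kappa$. For a form $h\in W_d$ defined over $\FF_\kappa$, let $R(h)$ be the number of $A\in\FF_\kappa^D$ with $f\circ A=h$. By orthogonality of characters,
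\[ \kappa^NR(h)=\sum_\lambda\sum_{A}\psi\big(\Phi_\lambda(A)-\lambda(h)\big), \]
where $\lambda$ runs over the functionals on $W_d$ defined over $\FF_\kappa$.

We compare $h=g$ with $h=0$. The functionals with $\lambda(g)=0$ contribute equally to the two sums. Each of the others is uniquely $\beta\lambda$ with $\beta\in\FF_\kappa^\times$ and $\lambda(g)=1$. There are at most $\kappa^{N-1}$ such $\lambda$, and none of them vanishes on $U_{d,k}$. For each of them, Lemma \ref{lem:count} gives
\[ \sum_{\beta\neq 0}\sum_A\psi\big(\beta(\Phi_\lambda(A)-\lambda(h))\big)=\kappa\cdot\#\{A\mid\Phi_\lambda(A)=\lambda(h)\}-\kappa^D=O(\kappa^{D+1-n/2}). \]
Summing over $\lambda$ and dividing by $\kappa^N$, we obtain
\[ R(g)=R(0)+O(\kappa^{D-n/2}). \]

The solutions of $f\circ A=0$ form a nonempty cone cut out by $N$ equations. So this cone has a geometrically irreducible component of dimension at least $D-N$. Let $\kappa$ tend to infinity through fields over which this component is defined. By the Lang--Weil estimate \cite{LW}, eventually $R(0)\geq\frac12\kappa^{D-N}$. Since $n/2>N$, eventually $R(g)\geq\frac14\kappa^{D-N}$.

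The maps $A$ that are not injective have codimension $n+1-k$, so there are $O(\kappa^{D-(n+1-k)})$ of them. We have $n+1-k>N$, because $n>2N$ and $N>k$. Hence for large $\kappa$ some solution of $f\circ A=g$ is injective, which proves (2).

The last statement holds because $u^d\in U_{d,k}$ for every linear form $u$.
\end{proof}

\section{Dominating families}\label{sec-dominating}

When $d\leq p$ we have $e(d,p)=1$, so Theorem \ref{thm:main} gives the expected dimension for each $e$ once $n\geq 2de$. Question 5.4 of \cite{BMR} asks whether, for $d\leq p$, dominating families have the expected dimension with no condition on $n$. We show that they need not. The construction uses the covering maps between Fermat hypersurfaces, as in Shioda's work on unirationality \cite{Shioda}.

\begin{proposition}\label{prop:dominating}
Suppose that $p+1=de$ with $d,e\geq 2$, that $n\geq 4$, and that $e(n+1-d)<n-2$. Then the Fermat hypersurface $X$ of degree $d$ in $\PP^n$ is swept out by a family of rational curves of degree $e$ whose dimension is larger than the expected dimension $e(n+1-d)+n-4$. A general member is birational onto its image.
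\end{proposition}

\begin{proof}
Let $Y\subset\PP^n$ be the Fermat hypersurface of degree $p+1$. Raising the coordinates to the $e$-th power gives a finite surjection $\phi:Y\to X$. The line spanned by $v$ and $w$ lies in $Y$ if and only if
\[ \sum v_i^{p+1}=\sum v_i^pw_i=\sum v_iw_i^p=\sum w_i^{p+1}=0. \]
So every component of the space of lines on $Y$ has dimension at least $2n-6$. The lines through a given point of $Y$ are cut out by three equations in $\PP^{n-1}$. Since $n\geq 4$, some component $S$ of the space of lines sweeps out $Y$.

The maps $\phi|_l$ for $l\in S$ have degree $e$ and sweep out $X$. As $\phi$ is finite, only finitely many lines have a given image. The resulting family of curves therefore has dimension at least $2n-6$, and by hypothesis
\[ 2n-6>e(n+1-d)+n-4. \]

A general $l\in S$ meets the open set where all coordinates are nonzero. There $\phi$ is an \'etale Galois cover with group $\mu_e^{n+1}/\mu_e$. If $\phi|_l$ is not birational onto its image, then some nontrivial element $\tau$ of this group preserves $l$. The line is then spanned by two eigenvectors of $\tau$. Since $l$ lies in no coordinate hyperplane, they are supported on complementary nonempty sets of coordinates $I$ and $I'$. Both eigenvectors define points of $Y$, so $l$ lies in $V(\sum_{i\in I}x_i^{p+1})$. These finitely many loci do not cover $Y$, so this does not happen for a general $l\in S$.
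\end{proof}

For example, the Fermat sextic in $\PP^6$ in characteristic $11$ is Fano and is swept out by a family of conics of dimension at least $6$, while the expected dimension is $4$. Taking $e=2$ and $n=d=(p+1)/2$ gives a Fano example for every $p\geq 11$.

We close by asking how far the range of Theorem \ref{thm:main} can be extended.

\begin{question}
Is there an absolute constant $C$ such that every smooth hypersurface of degree $d$ in $\PP^n$ with $n\geq Cd$ contains a free curve of degree $e(d,p)$?
\end{question}

\end{document}
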